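\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Definition}[theorem]{Definition}

\def\curl{\operatorname{curl}}
\def\div{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\bA}{\mathbb A}
\newcommand{\np}{\nabla^\perp}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Rough rigid bodies in 2d Euler]{Dynamics of rigid bodies of arbitrary shape in a two-dimensional perfect fluid, before and after collisions}
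\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finitely many rigid bodies moving in a bounded planar cavity filled with an incompressible perfect fluid. For smooth shapes and smooth solutions, and until the first collision, Glass, Lacave, Munnier and Sueur reduced Newton's laws to a pressure-free second-order ODE. We prove that this reduction holds, as an equivalence, when the bodies are arbitrary nondegenerate continua and the solution is any weak solution with vorticity bounded in $L^{8/5}$. Such solutions conserve the energy. The exponent $8/5$ is optimal for the boundedness of the force. The proof rests on an estimate for Jacobians of stream functions which is valid in every bounded simply connected domain. Since bodies glued at a contact form again an admissible shape, we also obtain global weak solutions, including for vortex sheet data of distinguished sign. For $L^{8/5}$ vorticity, they obey the ODE between finitely many impacts.
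\end{abstract}

\maketitle

\section{Introduction}

This paper deals with $N\geq0$ rigid bodies which move freely in a planar cavity filled with an incompressible perfect fluid of density one. No regularity is required of the shapes. The cavity $\Omega\subset\R^2$ is a nonempty bounded open set whose complement $\Omega^c$ is connected. The bodies initially occupy pairwise disjoint compact connected sets $\cS_{\kappa,0}\subset\Omega$, $1\le\kappa\le N$, each containing at least two points. Thus a body may have cusps, a fractal boundary, holes or zero area, and the fluid domain may be disconnected.

The body $\kappa$ has mass $m_\kappa>0$, moment of inertia $\mathcal J_\kappa>0$, center of mass $h_\kappa$ and angle $\theta_\kappa$, with initial values $h_{\kappa,0}$ and $0$. With $q=(h_\kappa,\theta_\kappa)_\kappa\in\R^{3N}$ and $R(\theta)$ the rotation of angle $\theta$, we set
\[
\cS_\kappa(q):=h_\kappa+R(\theta_\kappa)(\cS_{\kappa,0}-h_{\kappa,0}),\qquad
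\cF(q):=\Omega\setminus\bigcup_\kappa\cS_\kappa(q).
\]
Let $\cQ$ be the open set of those $q$ for which the $\cS_\kappa(q)$ are pairwise disjoint subsets of $\Omega$, and let $\cM^g$ be the diagonal matrix with entries $(m_\kappa,m_\kappa,\mathcal J_\kappa)_\kappa$. When everything is smooth, the fluid velocity $u$, the pressure $\pi$ and $q$ satisfy
\begin{subequations}\label{SYS}
\begin{gather}
\partial_tu+(u\cdot\nabla)u+\nabla\pi=0,\qquad \div u=0\qquad\text{in }\cF(q),\\
m_\kappa h_\kappa''=\int_{\partial\cS_\kappa(q)}\pi n\dd s,\qquad
\mathcal J_\kappa\theta_\kappa''=\int_{\partial\cS_\kappa(q)}\pi\,(x-h_\kappa)^\perp\cdot n\dd s,\\
u\cdot n=0\ \text{ on }\partial\Omega,\qquad
u\cdot n=\big(h_\kappa'+\theta_\kappa'(x-h_\kappa)^\perp\big)\cdot n\ \text{ on }\partial\cS_\kappa(q),
\end{gather}
\end{subequations}
where $x^\perp=(-x_2,x_1)$ and $n$ is the unit normal pointing out of the fluid.

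For rough shapes we use the weak form of \eqref{SYS}. Let $\cT(q)$ be the space of the functions $\phi\in C_c^\infty(\Omega)$ such that $\np\phi$ coincides near each $\cS_\kappa(q)$ with a rigid field $\ell_\kappa+r_\kappa(x-h_\kappa)^\perp$, and put $p_q[\phi]:=(\ell_\kappa,r_\kappa)_\kappa$. We identify $\phi$ with the element $(p_q[\phi],\np\phi)$ of $\R^{3N}\times L^2(\cF(q))^2$. This space carries the scalar product
\[
\langle(p,u),(\hat p,\hat u)\rangle_q:=\cM^gp\cdot\hat p+\int_{\cF(q)}u\cdot\hat u\dd x,
\]
with norm $\|\cdot\|_q$. The closure of $\cT(q)$ is denoted by $\cV(q)$. Membership of $\cV(q)$ expresses incompressibility and impermeability.

\begin{Definition}\label{def-weak}
A pair $(q,u)$ is \emph{admissible} on an interval $I$ if $q:I\to\overline\cQ$ is Lipschitz, $u$ is measurable, $U:=(q',u)$ belongs to $\cV(q(t))$ for almost every $t$, and the energy $\cE:=\frac12\|U\|_q^2$ is essentially bounded. A \emph{test function} is a function $\phi\in C_c^\infty(I\times\Omega)$ such that the symmetric part of $\nabla\np\phi$ vanishes near $\{(t,x):x\in\bigcup_\kappa\cS_\kappa(q(t))\}$. An admissible pair is a \emph{weak solution} if, for every test function,
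\begin{equation}\label{weak}
\frac{d}{dt}\langle U,\phi\rangle_q=\langle U,\partial_t\phi\rangle_q+\int_{\cF(q)}u\otimes u:\nabla\np\phi\dd x
\end{equation}
in the sense of distributions. It has initial data $(q_0,U_0)$ if $q(0)=q_0$ and $\langle U(t),\phi\rangle_{q(t)}\to\langle U_0,\phi\rangle_{q_0}$ as $t\downarrow0$, for all $\phi\in\cT(q_0)$.
\end{Definition}

The vectors $\frac d{dt}p_q[\phi]$ and $p_q[\partial_t\phi]$ differ by $(r_\kappa h_\kappa'^\perp,0)_\kappa$, so that
\begin{equation}\label{solid-id}
\cM^gq'\cdot p_q[\partial_t\phi]=\cM^gq'\cdot\frac d{dt}p_q[\phi].
\end{equation}
By \eqref{solid-id} and Reynolds' formula, smooth solutions of \eqref{SYS} are weak solutions.

Let $q\in\cQ$, and let $\chi_\kappa\in C_c^\infty(\Omega)$ be equal to $1$ near $\cS_\kappa(q)$ and to $0$ near the other bodies. If the vorticity $\omega:=\curl u$ is integrable in $\cF(q)$, the circulations $\gamma=(\gamma_\kappa)_\kappa$ are defined by
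\begin{equation}\label{def-gamma}
\gamma_\kappa:=-\int_{\cF(q)}\big(u\cdot\np\chi_\kappa+\omega\chi_\kappa\big)\dd x.
\end{equation}
They do not depend on the choice of $\chi_\kappa$, and they are the usual line integrals in the smooth case. If $\phi$ is constant near each body, $c(\phi)\in\R^N$ denotes the list of these constants. In the spirit of \cite{ILLS}, the transport of the vorticity and Kelvin's law are gathered in the weak equation
\begin{equation}\label{vort}
\frac d{dt}\Big(\int_{\cF(q)}\omega\phi\dd x+\gamma\cdot c(\phi)\Big)
=\int_{\cF(q)}\omega\,(\partial_t\phi+u\cdot\nabla\phi)\dd x+\gamma\cdot c(\partial_t\phi),
\end{equation}
required for all test functions such that $\nabla\phi$ vanishes near the bodies. Finally, the connection $\Gamma$ associated with a metric $\cM$ on $\cQ$ is given by
\[
\langle\Gamma(q),p,p\rangle_k:=\sum_{i,j}\Big(\partial_{q_j}\cM_{ik}-\frac12\partial_{q_k}\cM_{ij}\Big)p_ip_j .
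\]
We can now state the main result.

\begin{theorem}\label{main}
There are a $C^\infty$ map $\cM$ from $\cQ$ to the symmetric positive definite $3N\times3N$ matrices and, for $q\in\cQ$, continuous maps
\[
F(q,\cdot):\R^{3N}\times L^{8/5}(\cF(q))\times\R^N\to\R^{3N},\qquad
F(q,p,\omega,\gamma)=E(q,\omega,\gamma)+\mathcal A(q,\omega,\gamma)p,
\]
with the following properties. The vector $E$ is quadratic in $(\omega,\gamma)$. The matrix $\mathcal A$ is skew-symmetric and linear in $(\omega,\gamma)$. Both depend only on the geometry, and are $C^\infty$ in $q$ in the sense of Proposition~\ref{prop-F}.

Let $(q,u)$ be admissible on an open interval $I$, with $q(I)\subset\cQ$ and with $\|\omega(t)\|_{L^{8/5}}$ essentially bounded. Then $(q,u)$ is a weak solution if and only if \eqref{vort} holds, $q\in W^{2,\infty}_{\rm loc}(I)$ and
\begin{equation}\label{ODE}
\cM(q)q''+\langle\Gamma(q),q',q'\rangle=F(q,q',\omega,\gamma)\quad\text{almost everywhere in }I.
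\end{equation}
In this case the energy is constant on $I$, up to a null set of times.
\end{theorem}

Below the exponent $8/5$ no locally bounded force exists, already for a flat plate.

\begin{prop}\label{sharp}
Let $\Omega=B(0,2)$, $N=1$, $\cS_{1,0}=[-1,1]\times\{0\}$ and $h_{1,0}=0$. There are weak solutions $(q^\eps,u^\eps)$ on a common interval $[0,\tau]$, with bounded vorticities and zero circulation, in which the plate starts at rest from $\cS_{1,0}$, and such that, as $\eps\to0$,
\[
\cE^\eps\to0,\qquad \sup_t\|\omega^\eps(t)\|_{L^s}\to0\ \text{ for every }s\in[1,8/5),\qquad |(q^\eps)''(0)|\to\infty .
\]
\end{prop}

Collisions do occur in a perfect fluid, see \cite{HM,Cou}, and they create singular shapes out of smooth ones. For $q\in\overline\cQ$, we call \emph{clusters} the connected components of $\Omega^c\cup\bigcup_\kappa\cS_\kappa(q)$. We regard the unbounded cluster as a new wall. We regard each bounded cluster as a new body, with the total mass of its members, their barycenter, and their total moment of inertia about it. This is a contact-free system which satisfies our assumptions again, and this allows us to go past collisions.

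\begin{theorem}\label{global}
Let $q_0\in\cQ$ and $U_0\in\cV(q_0)$. Assume that the initial vorticity $\omega_0$ is the sum of a nonnegative finite measure and of an integrable function. Then there are a weak solution on $[0,\infty)$ with these data and times $0=T_0<\dots<T_J<T_{J+1}=\infty$, with $J\le N$, such that:
\begin{enumerate}
\item on each $(T_j,T_{j+1})$, the clusters of $q(T_j)$ move rigidly and do not touch each other;
\item the energy and the total variation of $\omega$ never exceed their initial values;
\item if $\omega_0\in L^s$ for some given $s\in(1,\infty]$, then $\|\omega(t)\|_{L^s}\le\|\omega_0\|_{L^s}$, and the energy and the circulations around the bounded clusters are constant on each $(T_j,T_{j+1})$;
\item if moreover $s\ge8/5$, the system of clusters satisfies \eqref{ODE} on each $(T_j,T_{j+1})$.
\end{enumerate}
\end{theorem}

Sticking is a choice of impact law, and we make no claim of uniqueness.

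Equation \eqref{ODE} is due to Glass, Lacave, Munnier and Sueur \cite[Theorem 1.2]{GLMS} in the case of smooth shapes and smooth solutions, before the first collision. Potential flows had been treated by Munnier \cite{Mun}. Theorem~\ref{main} contains the result of \cite{GLMS}. The later work of Glass and Sueur \cite{GS} on several bodies concerns smooth shapes and bounded vorticity, and also stops at the first collision.

For one smooth body in the whole plane, Glass and Sueur \cite{GSlow} constructed solutions with vorticity in $L^s$, $s>1$, and bounded the acceleration by an energy-like quantity. Proposition~\ref{sharp} shows that such a bound is lost for rough shapes. Sueur \cite{Sue} treated vortex sheets around a disk under a mirror symmetry. Theorem~\ref{global} needs no symmetry, but the solutions of \cite{Sue} satisfy a stronger weak formulation, whose test fields need not be rigid near the body. For \emph{fixed} obstacles of arbitrary shape, existence with $L^s$ vorticity is due to G\'erard-Varet and Lacave \cite{GVL}. For the fluid alone, energy conservation with $L^{3/2}$ vorticity is known on the torus \cite{CLLS} and in convex domains \cite{BDT}. Feireisl and M\'acha \cite{FM} obtained by convex integration weak solutions of a different nature, in which the motion of the bodies can be prescribed.

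Several tools are borrowed. Test fields which are rigid near the bodies, and continuation by sticking, come from the viscous theory, see Feireisl \cite{Fei}. Brandt and Nguyen \cite{BN} recently used the same projection law at impact for a body in a liquid crystal. The changes of variables are of the type introduced by Inoue and Wakimoto \cite{IW}, and the compactness argument for vortex sheets is Delort's \cite{Del}.

The main new ingredient is Proposition~\ref{jac}. The formulas of \cite{GLMS} contain boundary integrals, which have no meaning here, and integrals of the type $\int\omega\,\np\psi\cdot\nabla\eta$, where $\psi$ and $\eta$ are stream functions. At the tip of a plate the gradients of such functions fail to be in $L^4$. H\"older's inequality therefore requires $\omega\in L^s$ with $s>2$, even with the optimal integrability of Brennan's conjecture (a proof of which is announced in \cite{OAI}, and which we do not use). We exploit instead the fact that the two gradients are almost parallel where they are large.

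The paper is organized as follows. Section~\ref{sec-dec} decomposes the fluid velocity, and Section~\ref{sec-coef} gives formulas for $\cM$ and $F$. Theorem~\ref{main} is proved in Section~\ref{sec-main}, and the Jacobian estimate in Section~\ref{sec-jac}. Sections~\ref{sec-global} and~\ref{sec-sharp} contain the proofs of Theorem~\ref{global} and Proposition~\ref{sharp}.

\section{Decomposition of the fluid velocity in a rough domain}\label{sec-dec}

In this section $q\in\cQ$. We use the notations
\[
\{f,g\}:=\np f\cdot\nabla g,\qquad (f,g):=\int_{\cF(q)}\nabla f\cdot\nabla g\dd x .
\]
For any family $(Y_k)_{1\le k\le 3N}$ and $p\in\R^{3N}$ we write $Y_p:=\sum_kp_kY_k$. Likewise $\partial_p:=\sum_kp_k\partial_{q_k}$.

\medskip\noindent
{\it Stream functions.}
Let $X_c(q)$ be the space of the functions in $C_c^\infty(\Omega)$ which are constant near each body, and let $X(q)$ be its closure in $H^1_0(\Omega)$. Gradients of elements of $X(q)$ vanish almost everywhere outside $\cF(q)$, so $X(q)$ is a Hilbert space for $(\cdot,\cdot)$.

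The bodies are connected and are not points, and $\Omega^c$ is connected and unbounded. Hence there is $r_0>0$ such that every circle of radius less than $r_0$ centered at a point $x_0\notin\cF(q)$ meets $\cF(q)^c$. Poincar\'e's inequality on these circles gives, by density,
\begin{equation}\label{poinc}
\int_{B(x_0,r)}f^2\dd x\le Cr^2\int_{B(x_0,r)}|\nabla f|^2\dd x,\qquad f\in H^1_0(\cF(q)),\quad r<r_0,
\end{equation}
where $f$ is extended by zero. In particular no nontrivial combination of the $\chi_\kappa$ lies in $H^1_0(\cF(q))$. Thus
\[
X(q)=H^1_0(\cF(q))\oplus\operatorname{span}(\chi_1,\dots,\chi_N),
\]
and $c$ extends continuously to $X(q)$. If $u\in L^2$ has vorticity $\omega\in L^s$ with $s>1$, then \eqref{def-gamma} yields
\begin{equation}\label{green}
\int_{\cF(q)}u\cdot\np f\dd x=-\int_{\cF(q)}\omega f\dd x-\gamma\cdot c(f),\qquad f\in X(q).
\end{equation}
Conversely, by Riesz' theorem, each $(\omega,\gamma)\in L^s\times\R^N$ determines a unique $\psi_{\omega,\gamma}\in X(q)$ such that $u=\np\psi_{\omega,\gamma}$ satisfies \eqref{green}. For $s=8/5$ this is an isomorphism onto the separable reflexive space
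\[
W(q):=\{f\in X(q):\Delta f\in L^{8/5}(\cF(q))\},\qquad \|f\|_W:=(f,f)^{1/2}+\|\Delta f\|_{L^{8/5}} .
\]
By interior regularity, $W(q)\subset W^{2,8/5}_{\rm loc}(\cF(q))\subset W^{1,8}_{\rm loc}(\cF(q))$.

If $u\in W^{1,8/5}_{\rm loc}$ is divergence-free, then $\div(u\otimes u)=\frac12\nabla|u|^2+\omega u^\perp$. Hence
\begin{equation}\label{lamb}
\int_{\cF(q)}u\otimes u:\nabla\np Y\dd x=-\int_{\cF(q)}\omega\,u\cdot\nabla Y\dd x
\end{equation}
whenever $Y$ is smooth in $\cF(q)$ and either $u$ or $\nabla Y$ has compact support in $\cF(q)$.

\medskip\noindent
{\it Kirchhoff stream functions.}
Choose $Z_k\in\cT(q)$ such that $p_q[Z_k]$ is the $k$-th vector of the canonical basis. Then $\cV(q)$ consists of the pairs $(p,\np(Z_p+\psi))$ with $p\in\R^{3N}$ and $\psi\in X(q)$. Let
\[
\sigma_k=Z_k+\eta_k,\qquad \eta_k\in X(q),
\]
be the unique element of $Z_k+X(q)$ which is orthogonal to $X(q)$. It does not depend on the choice of $Z_k$. The field $\np\sigma_k$ has neither vorticity nor circulation, so $\eta_k\in W(q)$. For smooth shapes it is the gradient of the $k$-th Kirchhoff potential. By \eqref{green}, every $(p,u)\in\cV(q)$ with vorticity in $L^s$, $s>1$, satisfies
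\begin{equation}\label{decomp}
u=\np\Sigma,\qquad \Sigma=\sigma_p+\psi_{\omega,\gamma}=Z_p+\psi,\qquad \psi:=\eta_p+\psi_{\omega,\gamma}\in X(q).
\end{equation}

\medskip\noindent
{\it Local charts.}
Fix $q_*\in\cQ$ and cutoffs $\chi_\kappa$ adapted to $q_*$. Write $\cF_*,X_*,W_*$ for the objects at $q_*$. For $q$ in a small closed ball $\cO$ centered at $q_*$, write $q-q_*=(\ell_\kappa,r_\kappa)_\kappa$, and let $h_\kappa^\lambda$ be the centers in the configuration $q_*+\lambda(q-q_*)$. Let $\Phi_q$ be the flow from $\lambda=0$ to $\lambda=1$ of the field
\[
\np\sum_\kappa\chi_\kappa(x)\Big(-\ell_\kappa^\perp\cdot(x-h^\lambda_\kappa)+\frac{r_\kappa}2|x-h_\kappa^\lambda|^2\Big).
\]
It is an area-preserving diffeomorphism of $\R^2$, smooth in $(q,x)$. It is the identity on a fixed neighborhood of $\Omega^c$. On a fixed neighborhood of $\cS_\kappa(q_*)$ it is the rigid displacement of this body from $q_*$ to $q$. Thus $\Phi_q(\cF_*)=\cF(q)$. The radius of $\cO$ can be bounded from below when $q_*$ stays in a compact subset of $\cQ$.

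The field $(\partial_{q_k}\Phi_q)\circ\Phi_q^{-1}$ is divergence-free and vanishes near the connected set $\Omega^c$. In a chart we always choose $Z_k(q)\in\cT(q)$ by
\[
\np Z_k(q)=(\partial_{q_k}\Phi_q)\circ\Phi_q^{-1}.
\]
We set $\tilde f:=f\circ\Phi_q$. For a function $f$ depending on $q$ we set $D_kf:=(\partial_{q_k}\tilde f)\circ\Phi_q^{-1}$, so that $D_kf=\partial_{q_k}f+\{Z_k,f\}$. With $S_k$ the symmetric part of $\nabla\np Z_k$, we also define
\[
b_k(f,g):=\int_{\cF(q)}S_k\np f\cdot\np g\dd x .
\]

\begin{lemma}\label{chart}
The map $f\mapsto\tilde f$ is an isomorphism from $X(q)$ to $X_*$ and from $W(q)$ to $W_*$. It preserves $c$ and commutes with $\{\cdot,\cdot\}$. The maps $q\mapsto\tilde\eta_k$ and $(q,\tilde\omega,\gamma)\mapsto\tilde\psi_{\omega,\gamma}$, where $\tilde\omega\in L^{8/5}(\cF_*)$, are $C^\infty$ with values in $W_*$. Moreover
\begin{equation}\label{flat}
D_kZ_l=\partial_{q_l}Z_k ,
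\end{equation}
and, if $\tilde f$ and $\tilde g$ are $C^1$ in $q$ with values in $H^1_0(\Omega)$,
\begin{equation}\label{shape}
\partial_{q_k}(f,g)=(D_kf,g)+(f,D_kg)+2b_k(f,g).
\end{equation}
\end{lemma}

\begin{proof}
The assertions on $X$, $c$ and $\{\cdot,\cdot\}$ follow directly from the properties of $\Phi_q$. We have $\widetilde{\Delta f}=\div(a_q\nabla\tilde f)$, where $a_q=(D\Phi_q^tD\Phi_q)^{-1}$ is the identity outside a fixed compact subset of $\cF_*$. By interior $W^{2,8/5}$ estimates, $W(q)$ is therefore mapped onto $W_*$, and $\div(a_q\nabla\cdot):W_*\to L^{8/5}$ is smooth in $q$ for the operator norm. The circulations of $\np f$ are
\[
-\int_{\cF_*}\big(a_q\nabla\tilde f\cdot\nabla\chi_\kappa+\chi_\kappa\div(a_q\nabla\tilde f)\big)\dd x .
\]
Hence the isomorphism $\tilde\psi_{\omega,\gamma}\mapsto(\tilde\omega,\gamma)$ is smooth in $q$, and so is its inverse. This also covers $\eta_k$, whose vorticity and circulations are opposite to those of $Z_k$.

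The operators $D_k$ commute. By Jacobi's identity, the function $\partial_{q_k}Z_l-\partial_{q_l}Z_k+\{Z_k,Z_l\}$ then has zero bracket with every smooth function. It is thus constant in $x$, and it has compact support, which proves \eqref{flat}. Finally
\[
(f,g)=\int_{\cF_*}D\Phi_q\np\tilde f\cdot D\Phi_q\np\tilde g\dd x,\qquad
\partial_{q_k}D\Phi_q=\big(D(\np Z_k)\circ\Phi_q\big)D\Phi_q,
\]
which gives \eqref{shape}.
\end{proof}

\section{Explicit formulas for the coefficients}\label{sec-coef}

\subsection{Inertia matrices}
We set
\[
\cM(q):=\cM^g+\big((\sigma_k,\sigma_l)\big)_{1\le k,l\le3N}.
\]
The second term is the added inertia. It is a Gram matrix, so $\cM(q)$ is positive definite, and $\cM$ is $C^\infty$ by Lemma~\ref{chart}.

In a chart we will also use the inertia operator $\bA(q)$ of the whole system. It is the symmetric operator from $\R^{3N}\times X_*$ to its dual defined by
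\[
\langle\bA(q)V,V\rangle:=\cM^gp\cdot p+(\Sigma,\Sigma),\qquad V=(p,\tilde\psi),\quad\Sigma=Z_p+\psi .
\]
It is smooth in $q$ and coercive, uniformly on $\cO$. We have $\bA(q)V=(P,\mu)$, where
\begin{equation}\label{momenta}
P_k=(\cM^gp)_k+(\Sigma,Z_k),\qquad \langle\mu,\tilde f\rangle=(\Sigma,f)\quad\text{for }f\in X(q).
\end{equation}
By \eqref{flat} and \eqref{shape},
\begin{equation}\label{dA}
\tfrac12\langle\partial_{q_k}\bA(q)V,V\rangle=(\Sigma,\partial_pZ_k)+b_k(\Sigma,\Sigma).
\end{equation}

\subsection{Force term}
The force is $F:=E+\mathcal Ap$, where, in a chart,
\begin{align*}
E_k&:=b_k(\psi_{\omega,\gamma},\psi_{\omega,\gamma})-\int_{\cF(q)}\omega\,\{\psi_{\omega,\gamma},\eta_k\}\dd x,\\
\mathcal A_{kl}&:=(\psi_{\omega,\gamma},\{Z_k,Z_l\})+2b_k(\sigma_l,\psi_{\omega,\gamma})-2b_l(\sigma_k,\psi_{\omega,\gamma})
+\int_{\cF(q)}\omega\,\{\eta_k,\eta_l\}\dd x .
\end{align*}
The matrix $\mathcal A$ is skew-symmetric, and its first term contains the Kutta--Joukowski lift. The terms are not grouped as in \cite{GLMS}, and no boundary integral appears. The two integrals against $\omega$ converge thanks to the following result, which is proved in Section~\ref{sec-jac}.

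\begin{prop}\label{jac}
For each $q\in\cQ$ there is $C>0$ such that
\[
\|\{\psi,\eta\}\|_{L^{8/3}(\cF(q))}\le C\|\psi\|_W\|\eta\|_W\qquad\text{for all }\psi,\eta\in W(q).
\]
Moreover, every element of $W(q)\cap H^1_0(\cF(q))$ tends to $0$ at $\partial\cF(q)$.
\end{prop}

\begin{prop}\label{prop-F}
The map $(q,p,\tilde\omega,\gamma)\mapsto F(q,p,\tilde\omega\circ\Phi_q^{-1},\gamma)$ is $C^\infty$ on $\cO\times\R^{3N}\times L^{8/5}(\cF_*)\times\R^N$, and $F$ does not depend on the chart. With the notations of \eqref{decomp}, the quantity
\[
H_k:=(\Sigma,\partial_pZ_k)+b_k(\Sigma,\Sigma)+(\Sigma,D_p\eta_k)-\int_{\cF(q)}\omega\,\{\psi,\eta_k\}\dd x
\]
satisfies
\begin{equation}\label{H}
H_k=\tfrac12\partial_{q_k}\cM\,p\cdot p+F_k .
\end{equation}
\end{prop}

\begin{proof}
Smoothness follows from Lemma~\ref{chart} and from Proposition~\ref{jac} at $q_*$, after pulling the integrals back to $\cF_*$.

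The functions $D_l\eta_k$ belong to $X(q)$, so they are orthogonal to $\sigma_p$. By \eqref{flat} and \eqref{shape},
\[
\tfrac12\partial_{q_k}\cM\,p\cdot p=(\sigma_p,\partial_pZ_k)+b_k(\sigma_p,\sigma_p).
\]
Writing $\varphi:=\psi_{\omega,\gamma}$, we deduce that $H_k-\frac12\partial_{q_k}\cM\,p\cdot p$ equals
\[
(\varphi,\partial_pZ_k+D_p\eta_k)+2b_k(\sigma_p,\varphi)+b_k(\varphi,\varphi)-\int_{\cF(q)}\omega\,\{\eta_p+\varphi,\eta_k\}\dd x .
\]
Now $\partial_pZ_k+D_p\eta_k=D_p\sigma_k+\{Z_k,Z_p\}$. Differentiating the identity $(\sigma_k,f)=0$ with $\tilde f\in X_*$ fixed gives $(D_p\sigma_k,\varphi)=-2b_p(\sigma_k,\varphi)$. This proves \eqref{H}.

It remains to see that $H_k$ does not depend on the chart. By \eqref{green}, $H_k=\mathcal N_1(Z_k)+\mathcal N_2(\eta_k)$, where
\begin{align*}
\mathcal N_1(Y)&:=\int_{\cF(q)}\big(u\cdot\np\partial_pY+u\otimes u:\nabla\np Y\big)\dd x,\\
\mathcal N_2(Y)&:=-\int_{\cF(q)}\omega\,(\partial_pY+u\cdot\nabla Y)\dd x-\gamma\cdot\partial_p\,c(Y).
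\end{align*}
A change of chart replaces $(Z_k,\eta_k)$ by $(Z_k+Y,\eta_k-Y)$, where $Y$ is smooth in $(q,x)$ and constant in $x$ near each body. For such a function, $\mathcal N_1(Y)=\mathcal N_2(Y)$ by \eqref{green} and \eqref{lamb}.
\end{proof}

\section{Proof of the main result}\label{sec-main}

Let $(q,u)$ be an admissible pair as in Theorem~\ref{main}. The assertions are local in time, so we assume that $q$ stays in the domain $\cO$ of a chart. We use \eqref{decomp} and \eqref{momenta} with $p=q'$. The circulations are bounded by \eqref{def-gamma}. Hence, by Lemma~\ref{chart}, $V=(q',\tilde\psi)$ belongs to $L^\infty(I;\R^{3N}\times W_*)$.

We first split the weak formulation into two parts.

\begin{lemma}\label{split}
The pair $(q,u)$ is a weak solution if and only if \eqref{vort} holds and
\begin{equation}\label{newton}
P_k'=\tfrac12\langle\partial_{q_k}\bA(q)V,V\rangle,\qquad 1\le k\le3N.
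\end{equation}
\end{lemma}

\begin{proof}
Mollification in time preserves rigidity on a smaller neighborhood of the bodies. We may therefore use test functions which are only Lipschitz in time, with values in $C^m$ for every $m$. Each of them is the sum of a function whose gradient vanishes near the bodies and of functions $\vartheta_k(t)Z_k(q(t))$ with $\vartheta_k$ Lipschitz: take $(\vartheta_k)_k=p_q[\phi]$. For the first kind, \eqref{weak} is \eqref{vort}, by \eqref{green} and \eqref{lamb}. For the second kind, it is \eqref{newton}, by \eqref{solid-id} and \eqref{dA}.
\end{proof}

Next we show that the vorticity equation can be tested with functions whose gradients reach the boundary.

\begin{lemma}\label{extend}
Equation \eqref{vort} holds if and only if
\begin{equation}\label{vort2}
\frac d{dt}\langle\mu,f\rangle=-\int_{\cF_*}\tilde\omega\,\{\tilde\psi,f\}\dd x\qquad\text{for all }f\in X_c(q_*).
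\end{equation}
In this case $\mu$ is Lipschitz with values in $W_*'$, and for every Lipschitz map $f:I\to W_*$,
\begin{equation}\label{vort3}
\frac d{dt}\langle\mu,f\rangle=\langle\mu,\partial_tf\rangle-\int_{\cF_*}\tilde\omega\,\{\tilde\psi,f\}\dd x .
\end{equation}
\end{lemma}

\begin{proof}
If $\phi$ is constant near each body and $f(t)=\phi(t)\circ\Phi_{q(t)}$, then
\[
(\partial_t\phi+u\cdot\nabla\phi)\circ\Phi_q=\partial_tf+\{\tilde\psi,f\},\qquad c(\partial_t\phi)=c(\partial_tf).
\]
So \eqref{vort} for $\phi$ is \eqref{vort3} for $f$. Thus \eqref{vort} implies \eqref{vort2}, and it suffices to deduce the last assertion from \eqref{vort2}.

Let us prove \eqref{vort2} for a fixed $f\in W_*$. Subtracting a combination of the $\chi_\kappa$, we may assume $f\in H^1_0(\cF_*)$. By Proposition~\ref{jac}, the function $f_\eps:=\operatorname{sign}(f)\,(|f|-\eps)_+$ has compact support in $\cF_*$, and so belongs to $W^{1,8}$. Since $\tilde\omega\nabla\tilde\psi$ is bounded in $L^{4/3}_{\rm loc}(\cF_*)$, a mollification shows that \eqref{vort2} holds for $f_\eps$. As $\eps\to0$, we have $f_\eps\to f$ in $X_*$, and
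\[
\{\tilde\psi,f_\eps\}=\mathbf 1_{|f|>\eps}\{\tilde\psi,f\}\to\{\tilde\psi,f\}\quad\text{almost everywhere},
\]
because $\nabla f=0$ almost everywhere on $\{f=0\}$. Proposition~\ref{jac} gives
\[
\int_{\cF_*}|\tilde\omega\,\{\tilde\psi,f\}|\dd x\le C\|\tilde\omega\|_{L^{8/5}}\|\tilde\psi\|_W\|f\|_W\le C\|f\|_W .
\]
Hence \eqref{vort2} holds for $f$ by dominated convergence. The same bound shows that $\mu$ has a representative which is Lipschitz in $W_*'$. Lipschitz maps into reflexive spaces are differentiable almost everywhere, and \eqref{vort3} is the product rule.
\end{proof}

We now derive the ODE. Assume \eqref{vort}. Since $\psi_{\omega,\gamma}$ is orthogonal to $\sigma_k$,
\[
(\cM q')_k=(\cM^gq')_k+(\Sigma,\sigma_k)=P_k+\langle\mu,\tilde\eta_k(q)\rangle .
\]
By \eqref{vort3}, the last term is Lipschitz, with derivative $(\Sigma,D_{q'}\eta_k)-\int\omega\{\psi,\eta_k\}\dd x$. In view of \eqref{dA} and \eqref{H}, equation \eqref{newton} is therefore equivalent to
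\[
\frac d{dt}(\cM q')_k=\frac12\partial_{q_k}\cM\,q'\cdot q'+F_k(q,q',\omega,\gamma).
\]
The right-hand side is bounded, so this holds if and only if $q\in W^{2,\infty}$ and \eqref{ODE} is satisfied. Together with Lemma~\ref{split}, this proves the equivalence.

It remains to consider the energy of a weak solution. Let $\Pi:=(P,\mu)=\bA(q)V$, so that $2\cE=\langle\Pi,V\rangle$. Denote by a superscript $h$ the translate in time by $h$. The symmetry of $\bA$ gives
\[
2(\cE^h-\cE)=\langle\Pi^h-\Pi,V^h+V\rangle-\langle(\bA(q^h)-\bA(q))V^h,V\rangle .
\]
The map $\Pi$ is Lipschitz with values in the dual of $\R^{3N}\times W_*$, and $V^h\to V$ in $L^2_{\rm loc}(I;\R^{3N}\times W_*)$. Dividing by $2h$ and letting $h\to0$, we obtain in the sense of distributions
\[
\cE'=P'\cdot q'-\int_{\cF_*}\tilde\omega\,\{\tilde\psi,\tilde\psi\}\dd x-\tfrac12\langle\partial_{q'}\bA(q)V,V\rangle .
\]
This vanishes by \eqref{newton}, and Theorem~\ref{main} is proved. \qed

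\section{Estimate of the Jacobians}\label{sec-jac}

Proposition~\ref{jac} will follow from its simply connected version.

\begin{prop}\label{jac-sc}
There is a universal constant $C$ with the following property. Let $\cU\subset\R^2$ be a bounded simply connected domain, and let $\psi,\eta\in H^1_0(\cU)$ be such that $f:=-\Delta\psi$ and $g:=-\Delta\eta$ belong to $L^{8/5}(\cU)$. Then
\begin{gather}
\|\{\psi,\eta\}\|_{L^{8/3}(\cU)}\le C|\cU|^{1/8}\|f\|_{L^{8/5}}\|g\|_{L^{8/5}},\label{jac1}\\
|\psi(x)|\le C|\cU|^{1/8}\operatorname{dist}(x,\partial\cU)^{1/2}\|f\|_{L^{8/5}}.\label{jac2}
\end{gather}
\end{prop}

We use classical facts on a univalent function $\Theta$ in the unit disk $\mathbb D$ with $\Theta(0)=0$ and $\Theta'(0)=1$, see \cite[Chapters 2 and 4]{Dur}. Its image contains $B(0,1/4)$, and $|w\Theta'(w)/\Theta(w)|\le(1+|w|)/(1-|w|)$. Consequently
\begin{equation}\label{growth}
\frac{(1-|w|)^2}{|w|}\,|\Theta(w)|\ \text{ is nonincreasing along each radius, and is at most }1.
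\end{equation}
Goluzin's inequality for $\Xi(z):=1/\Theta(1/z)$ states that
\[
\Big|\log\frac{\Xi(z)-\Xi(\zeta)}{z-\zeta}\Big|^2\le\log\frac1{1-|z|^{-2}}\ \log\frac1{1-|\zeta|^{-2}},\qquad |z|,|\zeta|>1.
\]
By the inequality of arithmetic and geometric means, it implies
\begin{equation}\label{goluzin}
\Big|\frac1{\Theta(w_1)}-\frac1{\Theta(w_2)}\Big|\ge\Big|\frac1{w_1}-\frac1{w_2}\Big|\sqrt{(1-|w_1|^2)(1-|w_2|^2)} .
\end{equation}

Fix $x\in\cU$, and write the Riemann map $\mathbb D\to\cU$ centered at $x$ as $x+\rho\,\Theta$, where $\rho=\rho(x)\le4\operatorname{dist}(x,\partial\cU)$ is the conformal radius. For $y=x+\rho\Theta(w)$, set
\[
R:=|x-y|,\qquad a=a(x,y):=1-|w|^2 .
\]
The Green function is $G(x,y)=\frac1{2\pi}\log\frac1{|w|}$, so $a$ is symmetric in $(x,y)$. The explicit Green function of the disk gives
\begin{equation}\label{gradG}
\nabla_xG(x,y)=\frac{a}{2\pi\rho}\,\frac{w}{|w|^2}.
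\end{equation}
By \eqref{growth}, $\delta:=(1-|w|)^2/|w|\le\rho/R$. We have $a\le2\sqrt\delta$, $\log(1/|w|)\le\sqrt\delta$ and $(a/|w|)^2=\delta(\delta+4)$. Hence
\begin{equation}\label{basic}
a+G\le C\Big(\frac\rho R\Big)^{1/2},\qquad
|\nabla_xG|\le\begin{cases}CR^{-1}&\text{if }R<\rho,\\ C(\rho R)^{-1/2}&\text{if }R\ge\rho.\end{cases}
\end{equation}
Moreover $R\ge\rho$ forces $|w|\ge1/3$. The alignment of the gradients is expressed by the next lemma.

\begin{lemma}\label{kernel}
Let $y,y'\in\cU$ and $R':=|x-y'|$. If $\rho\le R\le R'$, then
\[
|\np_xG(x,y)\cdot\nabla_xG(x,y')|\le C\,a(x,y)^{1/2}\,(\rho R)^{-3/4}\,(R')^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $w'$ and $a'$ correspond to $y'$, and let $\alpha$ be the angle between $w$ and $w'$. By \eqref{gradG}, the left-hand side is at most $C\rho^{-2}aa'|\sin\alpha|$.

Choose $w''$ on the segment $(0,w']$ with $\rho|\Theta(w'')|=R$, and let $a'':=1-|w''|^2$. Then $|w''|\ge1/3$, and \eqref{growth} and \eqref{basic} give
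\[
a'\le Ca''(R/R')^{1/2},\qquad a''\le C(\rho/R)^{1/2}.
\]
Since $|1/w-1/w''|\ge|\sin\alpha|$, inequality \eqref{goluzin} gives $\sqrt{aa''}\,|\sin\alpha|\le2\rho/R$. Therefore
\[
aa'|\sin\alpha|\le C\sqrt{aa''}\ \frac\rho R\Big(\frac R{R'}\Big)^{1/2}\le Ca^{1/2}\Big(\frac\rho R\Big)^{5/4}\Big(\frac R{R'}\Big)^{1/2},
\]
and we divide by $\rho^2$.
\end{proof}

\begin{lemma}\label{operator}
The function $Tf(x):=\int_{R\ge\rho}a^{1/2}(\rho R)^{-3/4}|f(y)|\dd y$ satisfies $\|Tf\|_{L^{8/3}(\cU)}\le C\|f\|_{L^{8/5}(\cU)}$.
\end{lemma}

\begin{proof}
By \eqref{basic}, $a^{1/2}\le Ca^{2/5}(\rho/R)^{1/20}$. So the integrand is at most a constant times
\[
\big(a^{2/5}\rho^{-3/4}|f|^{3/5}\big)\cdot|f|^{2/5}\cdot\big(R^{-3/4}(\rho/R)^{1/20}\big).
\]
We apply H\"older's inequality with exponents $8/3$, $4$ and $8/3$. Since $\int_{R\ge\rho}R^{-2}(\rho/R)^{2/15}\dd y\le C$, we get
\[
Tf(x)^{8/3}\le C\|f\|_{L^{8/5}}^{16/15}\int_\cU\frac{a(x,y)^{16/15}}{\rho(x)^2}\,|f(y)|^{8/5}\dd y .
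\]
The hyperbolic area $\rho(x)^{-2}\dd x$ is conformally invariant. Using the Riemann map centered at $y$ and the symmetry of $a$, we find
\[
\int_\cU\frac{a(x,y)^{16/15}}{\rho(x)^2}\dd x=\int_{\mathbb D}(1-|z|^2)^{-14/15}\dd z=15\pi .
\]
Fubini's theorem concludes the proof, since $16/15+8/5=8/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{jac-sc}]
As $L^{8/5}\subset H^{-1}$, by density and Fatou's lemma we may assume $f,g\in C_c^\infty(\cU)$. Then $\psi$ and $\eta$ are the Green potentials of $f$ and $g$. By H\"older's inequality,
\begin{equation}\label{half}
\int_\cU R^{-1/2}|f(y)|\dd y\le C|\cU|^{1/8}\|f\|_{L^{8/5}},
\end{equation}
and \eqref{jac2} follows from \eqref{basic}.

Split $\nabla\psi(x)=\int\nabla_xG(x,y)f(y)\dd y$ into a near part, where $R<\rho(x)$, and a far part, where $R\ge\rho(x)$. Do the same for $\nabla\eta$. Let $I_\lambda f:=|\cdot|^{\lambda-2}*|f|$. By the Hardy--Littlewood--Sobolev inequality, $I_1$ maps $L^{8/5}$ to $L^8$, and $I_{1/2}$ maps $L^{8/5}$ to $L^{8/3}$.

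The product of the two near parts is at most $C\,I_1f\,I_1g$. This is controlled in $L^4$, hence in $L^{8/3}$ with a factor $|\cU|^{1/8}$.

By \eqref{basic} and \eqref{half}, the product of the near part of $\nabla\psi$ with the far part of $\nabla\eta$ is at most
\[
C|\cU|^{1/8}\|g\|_{L^{8/5}}\,\rho^{-1/2}\int_{R<\rho}R^{-1}|f(y)|\dd y\le C|\cU|^{1/8}\|g\|_{L^{8/5}}\,I_{1/2}f .
\]
The other mixed term is symmetric.

The contribution of the two far parts is a double integral in $(y,y')$. We split it according to whether $R\le R'$ or $R>R'$. By Lemma~\ref{kernel} and \eqref{half}, it is at most
\[
C|\cU|^{1/8}\big(\|g\|_{L^{8/5}}Tf+\|f\|_{L^{8/5}}Tg\big).
\]
Lemma~\ref{operator} completes the proof of \eqref{jac1}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{jac}]
Cover $\overline{\cF(q)}$ by finitely many open disks $B$ such that the double disk $2B$ meets at most one of the sets $\Omega^c,\cS_1(q),\dots,\cS_N(q)$ and contains none of them. The open set $\cU:=2B\cap\cF(q)$ has connected complement, so its components are simply connected. Since $8/3\ge8/5$, summing over the components shows that \eqref{jac1} holds in $\cU$, as does \eqref{jac2}.

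Let $\vartheta\in C_c^\infty(2B)$ be equal to $1$ on $B$. For $\psi\in W(q)$, let $c_B:=c_\kappa(\psi)$ if $2B$ meets $\cS_\kappa(q)$, and $c_B:=0$ if $2B$ meets no body. Then $\vartheta(\psi-c_B)\in H^1_0(\cU)$. Its Laplacian is bounded in $L^{8/5}(\cU)$ by $C\|\psi\|_W$, because $8/5\le2$. Its gradient is $\nabla\psi$ in $B\cap\cF(q)$. Both assertions follow.
\end{proof}

\section{Proof of Theorem~\ref{global}}\label{sec-global}

We use the following form of Delort's compactness theorem, see \cite{Del,VW,Sch}. Let $v_n$ be divergence-free fields converging weakly to $v$ in $L^2(O)$, where $O$ is bounded and open. Assume that $\curl v_n$ is bounded in $L^1(O)$, with uniformly integrable negative parts. Then
\begin{equation}\label{delort}
\int_Ov_n\otimes v_n:S\dd x\to\int_Ov\otimes v:S\dd x
\end{equation}
for every symmetric trace-free matrix field $S\in C_c^\infty(O)$.

Choose a convex, nondecreasing, superlinear function $\beta$ on $[0,\infty)$ with $\beta(0)=0$ and $\int\beta(\omega_0^-)<\infty$. Vorticities are extended by zero outside the fluid. Let $\cK$ be the set of the measures $\omega$ on $\overline\Omega$ whose total variation is at most that of $\omega_0$, and whose negative part is a function with $\int\beta(\omega^-)\le\int\beta(\omega_0^-)$. In the case $\omega_0\in L^s$ we also require $\|\omega\|_{L^s}\le\|\omega_0\|_{L^s}$. The set $\cK$ is convex and weakly-$*$ compact. It is stable under multiplication by Borel functions with values in $[0,1]$. It is also stable under mollification and area-preserving diffeomorphisms, as long as the support stays in $\overline\Omega$.

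\subsection{Local existence}

\begin{lemma}\label{local}
Let $q_*\in\cQ$, and let $U_*\in\cV(q_*)$ have energy at most $\cE_0$ and vorticity $\omega_*\in\cK$. There is a weak solution with these data on an interval $[0,\tau]$, where $\tau=\tau(q_*,\cE_0)$ is bounded from below for $q_*$ in compact subsets of $\cQ$. It stays in the chart centered at $q_*$, and $V$ is weakly continuous. At all times its vorticity belongs to $\cK$ and its energy is at most the initial one. In the $L^s$ case the energy and the circulations are constant.
\end{lemma}

\begin{proof}
{\it Step 1: bounded vorticity.} Assume $\omega_*\in L^\infty$, and let $\gamma$ be the circulations of $U_*$. For unknowns $(q,P,\tilde\omega)$, set
\[
\langle\mu,f\rangle:=-\int_{\cF_*}\tilde\omega f\dd x-\gamma\cdot c(f),\qquad V=(p,\tilde\psi):=\bA(q)^{-1}(P,\mu).
\]
We solve, with the initial values given by $(q_*,U_*)$,
\begin{equation}\label{canon}
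q'=p,\qquad P_k'=\tfrac12\langle\partial_{q_k}\bA(q)V,V\rangle,\qquad\partial_t\tilde\omega+\{\tilde\psi,\tilde\omega\}=0 .
\end{equation}
On each interval $[j/n,(j+1)/n]$, freeze $\tilde\psi$ and the right-hand sides of the first two equations at their values at time $j/n$. Replace the frozen $\tilde\psi$ by an element of $X_c(q_*)$ at distance at most $1/n$ in $X_*$. The transporting field is then smooth, divergence-free and compactly supported in $\cF_*$. So the approximation $\tilde\omega_n(t)$ is a rearrangement of $\omega_*$.

It follows that, on an interval independent of $n$, $q_n$ stays in $\cO$ and $V_n$ is bounded. The functions $q_n$, $P_n$ and $\int\tilde\omega_nf$, for each $f\in X_c(q_*)$, are uniformly Lipschitz there. Along a subsequence, $(q_n,P_n)$ converges uniformly and $\tilde\omega_n$ converges weakly in $L^2$, uniformly in time. The embedding $X_*\subset L^2$ is compact, so $\mu_n$ and $V_n$ converge strongly, uniformly in time. The limit solves \eqref{canon}, the last equation being understood as \eqref{vort2}. Its vorticity stays in $\cK$, and no Lebesgue norm of it exceeds the initial one.

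By Lemmas~\ref{split} and \ref{extend}, $q$ and $u:=\np(Z_p+\psi)$ form a weak solution. Its energy is constant by Theorem~\ref{main}. This bounds $P$ and gives $|q'|\le C\sqrt\cE$, with $C$ depending only on $\cM^g$. Let $2r$ be the radius of $\cO$. As long as $|q-q_*|\le r$, the construction can be repeated with a fixed duration. All data of energy at most $\cE_0+1$ thus yield solutions up to $\tau:=r/(C\sqrt{\cE_0+1})$.

{\it Step 2: approximation of general data.} Let $(P_*,\mu_*)$ be the momenta \eqref{momenta} of $U_*$. The restriction of $\mu_*$ to $H^1_0(\cF_*)$ is $-\omega_*$. Let $d:=\operatorname{dist}(\cdot,\cF_*^c)$. Take smooth functions $0\le\vartheta_n\le1$, equal to $0$ for $d\le1/n$ and to $1$ for $d\ge3/n$, with $|\nabla\vartheta_n|\le Cn$. Let $\varrho_n$ be an even nonnegative mollifier at scale $n^{-2}$. For $f\in H^1_0(\cF_*)$, inequality \eqref{poinc} and a covering with bounded overlap give
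\[
n^2\int_{d<3/n}f^2\dd x\le C\int_{d<4/n}|\nabla f|^2\dd x\to0 .
\]
Also $\|\varrho_n*f-f\|_{L^2}=O(n^{-2})$. Hence $\vartheta_n(\varrho_n*f)\to f$ in $H^1_0(\cF_*)$. By duality, the bounded functions $\varrho_n*(\vartheta_n\omega_*)\in\cK$ converge weakly to $\omega_*$ in $H^{-1}(\cF_*)$. By Mazur's lemma, some convex combinations $\omega_*^n\in\cK\cap L^\infty$ converge strongly.

Choose the circulations $\gamma^n$ so that the corresponding functional $\mu_*^n$ agrees with $\mu_*$ on the $\chi_\kappa$. Then $\mu_*^n\to\mu_*$ in $X_*'$. For large $n$, Step~1 with the momenta $(P_*,\mu_*^n)$ gives solutions $(q_n,u_n)$ on $[0,\tau]$, whose energies tend to that of $U_*$.

{\it Step 3: passage to the limit.} The energy bound and \eqref{weak} show that $q_n$, $P_n$ and $\langle\mu_n,f\rangle$, for each $f\in X_c(q_*)$, are uniformly Lipschitz. Along a subsequence, $q_n\to q$ uniformly and $V_n(t)\rightharpoonup V(t)$ for every $t$, with $V$ weakly continuous. So, for every $t$, $q_n'(t)\to q'(t)$, and $u_n(t)\rightharpoonup u(t)$ in $L^2(\R^2)$ after extension by zero. The energy inequality and the property $\omega(t)\in\cK$ follow.

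A test function $\phi$ for $q$ is a test function for $q_n$ when $n$ is large. The symmetric part of $\nabla\np\phi(t)$ is trace-free and compactly supported in $\cF(q(t))$. We pass to the limit in \eqref{weak} by applying \eqref{delort} at each time, and then dominated convergence.

In the $L^s$ case, $\tilde\omega_n(t)$ converges weakly-$*$ in $L^s$ for each $t$. At $t=0$ this shows that $\gamma^n$ tends to the circulations of $U_*$. The embedding $X_*\subset L^{s'}$ is compact, so $\mu_n(t)$ and $V_n(t)$ converge strongly. The energy and the circulations of the limit are therefore constant.
\end{proof}

\subsection{Continuation after a collision}
We argue by induction on $N$. For a weak solution, $\langle U,\phi\rangle_q$ is Lipschitz in time. Hence weak solutions on adjacent intervals can be concatenated as soon as the limits of these quantities match. Iterating Lemma~\ref{local}, we obtain a solution on $[0,T_1)$ with the required properties. Either $T_1=\infty$, which is always the case if $N=0$, or the Lipschitz curve $q$ tends at $T_1$ to some $q^\sharp\in\overline\cQ\setminus\cQ$.

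Assume the latter, and let $\phi\in\cT(q^\sharp)$. Then $\np\phi$ is rigid on a fixed neighborhood of the bodies for $t$ close to $T_1$. By \eqref{weak}, the limit
\[
L(\phi):=\lim_{t\uparrow T_1}\langle U(t),\phi\rangle_{q(t)}
\]
exists. The indicator function of $\cF(q)$ is continuous in $q\in\R^{3N}$ with values in $L^1$, so $\|\phi\|_{q(t)}\to\|\phi\|_{q^\sharp}$. Thus $|L(\phi)|\le\|U_0\|_{q_0}\|\phi\|_{q^\sharp}$. By Riesz' theorem there is a unique $U^+\in\cV(q^\sharp)$ such that
\begin{equation}\label{impact}
\langle U^+,\phi\rangle_{q^\sharp}=L(\phi)\qquad\text{for all }\phi\in\cT(q^\sharp).
\end{equation}
Its energy is at most $\cE(0)$. Taking $\phi\in C_c^\infty(\cF(q^\sharp))$, we see that its vorticity is the restriction to $\cF(q^\sharp)$ of a weak-$*$ limit point of $\omega(t)$. It therefore belongs to $\cK$.

The system of the clusters of $q^\sharp$ has at most $N-1$ bodies. Any configuration of this system defines a configuration $q$ of the original bodies, and the two systems then have the same space $\cT(q)$. Indeed, a field which is locally rigid near a connected set is given near it by a single rigid field, and this field is zero for the cluster containing $\Omega^c$. The two scalar products agree by the parallel axis theorem. Hence the spaces $\cV(q)$, the test functions and equation \eqref{weak} are the same for the two systems.

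Moreover, a contact-free configuration of the clusters defines a point of $\overline\cQ$. To see this, apply the displacement of each cluster to its members in the configuration $q(t)$, and let $t\uparrow T_1$. By closure, the same holds for limits of contact-free configurations.

The induction hypothesis, applied to the clusters with the data $U^+$, thus provides a weak solution of the original system on $[T_1,\infty)$, with at most $N-1$ further impacts. By \eqref{impact} it can be concatenated with the solution on $[0,T_1)$. This proves (1)--(3), and (4) follows from Theorem~\ref{main}. \qed

\section{Proof of Proposition~\ref{sharp}}\label{sec-sharp}

We work at the initial position and identify $\R^2$ with $\mathbb C$. The function $\sigma_2$ corresponds to the vertical translation. It minimizes the Dirichlet integral in $Z_2+X(q)$, which is invariant under $f\mapsto-f(-x_1,x_2)$. So $\sigma_2$ is odd in $x_1$. By Proposition~\ref{jac} it is continuous up to the boundary, where it equals $x_1$ on the plate and $0$ on $\partial\Omega$. By the maximum principle, $x_1-\sigma_2$ is positive in the right half of the fluid domain.

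In the variable $\zeta=\sqrt{x-1}$, the function $x_1-\sigma_2$ is positive and harmonic in a half-disk, and vanishes on its diameter $\operatorname{Re}\zeta=0$. By reflection and Hopf's lemma, it is the real part of a holomorphic function $\alpha\zeta+O(\zeta^2)$ with $\alpha>0$. Hence, locally uniformly in $\{y_1>0\}$,
\[
\eps^{3/2}(\nabla\np\sigma_2)(1+\eps y)\to-\alpha B(y),\qquad B(y):=\nabla\np\operatorname{Re}\sqrt y .
\]
The matrix $B$ is symmetric, trace-free and nonzero. Choose a unit vector $e$ and a small disk in $\{y_1>0\}$ on which $Be^\perp\cdot e^\perp>0$. Let $\phi(y):=\chi(y)\cos(\lambda e\cdot y)$, where $\chi\not\equiv0$ is smooth and supported in this disk. For $\lambda$ large enough,
\[
\Lambda:=\int\np\phi\otimes\np\phi:B\dd y>0 .
\]
We take the plate at rest and $u_0^\eps:=\np\phi_\eps$, where
\[
\phi_\eps(x):=\eps^{3/4}\,|\log\eps|\ \phi\Big(\frac{x-1}\eps\Big).
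\]
The circulation is zero, the energy tends to zero, and
\[
\|\omega_0^\eps\|_{L^s}=\eps^{2/s-5/4}|\log\eps|\,\|\Delta\phi\|_{L^s}\to0\qquad\text{for }s<8/5 .
\]
Since $\psi_{\omega_0^\eps,0}=\phi_\eps$, the definition of $E_2$ and \eqref{lamb} give
\[
F_2(q_0,0,\omega_0^\eps,0)=\int u_0^\eps\otimes u_0^\eps:\nabla\np\sigma_2\dd x=-|\log\eps|^2\big(\alpha\Lambda+o(1)\big).
\]

Step~1 of the proof of Lemma~\ref{local} provides solutions on a common interval, with constant energy and zero circulation, for which no Lebesgue norm of the vorticity exceeds its initial value. As $\tilde\omega^\eps$ is weakly continuous in $L^2$, it is then strongly continuous at $t=0$. By \eqref{ODE} and Proposition~\ref{prop-F}, the right derivative of $(q^\eps)'$ at $0$ exists and equals $\cM(q_0)^{-1}F(q_0,0,\omega_0^\eps,0)$. Its norm tends to infinity. \qed

\end{document}
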